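\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\R{\mathbb R}
\def\PP{\mathbb P}\def\HH{\mathbb H}\def\Gm{\mathbb G_m}
\def\Fp{\overline{\mathbb F}_p}
\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cV{\mathcal V}
\def\Gr{\operatorname{Gr}}\def\Res{\operatorname{Res}}

\begin{document}
\title{Semisimplicity of Hypergeometric Galois Representations and Cycles in Kummer Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hypergeometric modularity theorems at the argument $1$ describe a Galois
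representation up to semisimplification. We study the extension that this
forgets. For the data $\{a,1-a,b,1-b\},\{1,1,1,1\}$, with arbitrary
$a,b\in\Q\setminus\Z$, the representations are semisimple at every prime if
and only if $a\equiv b\equiv\frac12$. In all other cases the conifold cycle
has infinite order in the Griffiths group. We also prove a specialization
theorem in every dimension: in the Kummer tower of a pencil with irreducible
monodromy, cycles in given fibers with independent cohomology classes become
independent in the Chow group at all large levels. Both results come from the
divided Frobenius modulo $p$, which sees only one $p$-adic digit of each
parameter.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{GLRT}, Grove, Long, Rosen and Tu apply the Explicit Hypergeometric
Modularity Method to data of the form
\[
\varkappa_{a,b}=\bigl\{\{a,1-a,b,1-b\},\{1,1,1,1\}\bigr\}.
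\]
For a finite list of pairs $(a,b)$, they identify the semisimplified Galois
representation at $1$ as the sum of the representation of a weight-$4$
eigenform and a Tate-twisted character. They then ask how the value
$F(\varkappa_{a,b},1)$ is related to the periods of that form. When
$a=b=\frac12$, Zagier \cite{Za} expressed the value by a critical $L$-value. In
other cases \cite{GLRT} obtains only an incomplete Eichler integral.

The value $F(\varkappa_{a,b},1)$ belongs to a mixed motive of rank $3$, of
which the modular motive is a quotient. The algebraic form of the question is
therefore whether this extension splits. We answer it for all $(a,b)$.

Let $a,b\in\Q\setminus\Z$ have least common denominator $N$. For a prime
$\lambda$ of $\Q(\zeta_N)$, let $\eta_{a,b,\lambda}$ be the stalk at $1$ of
Katz's $\lambda$-adic hypergeometric sheaf for $\varkappa_{a,b}$ \cite{Ka90}.
It has dimension $3$. Consider the curves
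\begin{equation}\label{eq:curve}
\cC_x:\quad y^N=\frac{z(1-z)}{z-x}.
\end{equation}
The threefold $\cC_x\times\cC_{1/x}$ over $\Gm$ has $N^2$ ordinary double
points above $x=1$. Blow them up, and let $X$ be a smooth projective
$\mu_N^2$-equivariant compactification. Take the difference of the two rulings
on one exceptional quadric, and apply the idempotent of $\Q[\mu_N^2]$ attached
to the Galois orbit of the character $(a,b)$. We call the result the
\emph{conifold cycle} $Z_{a,b}$.

\begin{theorem}\label{thm:main}
Let $a,b\in\Q\setminus\Z$.
\begin{enumerate}
\item The representation $\eta_{a,b,\lambda}$ is semisimple for every
$\lambda$ if and only if $a\equiv b\equiv\frac12\pmod\Z$.
\item The cycle $Z_{a,b}$ is homologically trivial. Unless
$a\equiv b\equiv\frac12$, it has infinite order modulo algebraic equivalence
on $X_{\overline\Q}$.
\end{enumerate}
\end{theorem}

So Zagier's case is the only one that splits. In every other case the proof
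finds a non-semisimple $\lambda$ whose residue characteristic is at most $17$,
or is the least prime $p\ge5$ not dividing $N$.

The modular forms of \cite{GLRT} are obtained by taking roots of a modular
function. Our second theorem treats this construction for a general pencil. Let
$B\subset\Gm$ be a nonempty open set over a number field, and let
$\pi:Y\to B$ be smooth and projective. Write $Y_N\to B_N$ for the base change
by $x=u^N$. For a $\Q[\mu_N]$-module $H$, put
$H_\lambda=H\otimes_{\Q[\mu_N]}\Q(\zeta_N)_\lambda$, and call
$H\otimes_{\Q[\mu_N]}\Q(\zeta_N)$ its \emph{primitive part}. A \emph{Tate
vector} in a Galois representation is a nonzero vector fixed by an open
subgroup.

\begin{theorem}\label{thm:tower}
Let $\cF\subset R^w\pi_*\Q$ be a direct summand cut out by a relative
correspondence. Assume that $\cF\otimes\C$ is irreducible and does not extend
to a local system on $\Gm$. Let $2r>w+1$. Then there are $N_0,p_0,\epsilon>0$
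with the following property. If $N\ge N_0$ and $p\nmid N$ is a prime with
$p_0\le p\le N^\epsilon$, then for some $\lambda\mid p$ the representation
$H^1(B_N,\cF)_\lambda(r)$ has no Tate vector.
\end{theorem}

Such primes $p$ exist for every large $N$. This gives an analogue of
Silverman's specialization theorem \cite{Si}, in which one specializes a
character instead of a point.

\begin{corollary}\label{cor:cycles}
Suppose in addition that $w=2r-2$, and fix $x_1,\dots,x_n\in B(\overline\Q)$.
The following holds for all large $N$. Let $Z$ be a sum of cycles of
codimension $r-1$ on the fibers of $Y_N$ at the points $u$ above the $x_i$. If
the class of $Z$ in $\bigoplus_u\cF_u$ has nonzero primitive part, then $Z$ has
infinite order in $CH^r(Y_{N,\overline\Q})$.
\end{corollary}

For example, the Manin--Drinfeld theorem fails in each weight $k\ge3$ on all
Fermat curves of large degree, and there are infinitely many non-semisimple
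hypergeometric representations at $1$ in each even length $\ge4$; see
\S\ref{ss:examples}.

Schoen studied differences of rulings on nodal hypersurfaces \cite{Sc85} and CM
cycles on modular threefolds \cite{Sc86}. The mixed periods of the fourteen
data $\varkappa_{a,b}$ defined over $\Q$ are investigated in \cite{BKSZ}. See
\cite{BdJS} for the relation between nodal degenerations and heights,
\cite{Ke} for hypergeometric normal functions, and \cite{Ros} for reducible
hypergeometric motives of rank $2$. Detecting cycles by $p$-adic Hodge theory
goes back at least to Bloch--Esnault \cite{BE}. Our description of Frobenius
modulo $p$ is that of Deligne--Illusie and Faltings \cite{DI,Fa}, in the form
given in \cite{LSZ}. Its compatibility with contiguity is a form of Dwork's
Boyarsky principle \cite{Dw}. Comparing the conjugate and Hodge filtrations
follows Katz \cite{Ka72}.

\begin{remark}
We prove non-splitting at some primes $\lambda$, which suffices for the
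statements about cycles. We do not prove it at every $\lambda$. We also prove
no transcendence statement about the number $F(\varkappa_{a,b},1)$.
\end{remark}

In \S\ref{sec:frob} we recall Frobenius modulo $p$ and outline the proofs. The
modules attached to $\varkappa_{a,b}$ are constructed in \S\ref{sec:modules},
and the obstruction to splitting is computed in \S\ref{sec:obstruction}. The
main theorems are proved in \S\ref{sec:proofs}. Open questions are in
\S\ref{sec:future}, and two short tables are in the appendix.

\section{Tate vectors and Frobenius modulo $p$}\label{sec:frob}

\subsection{Crystalline background}
Let $p\ge5$ and $W=W(\Fp)$. Let $C$ be a smooth projective curve over $W$, and
let $D$ be a disjoint union of sections. A \emph{Fontaine module} of weight
$w\le p-3$ on $(C,D)$ consists of the following.
\begin{itemize}
\item A vector bundle $\cM$ with a logarithmic connection $\nabla$ having
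nilpotent residues.
\item Subbundles $\cM=F^0\supset\dots\supset F^{w+1}=0$ satisfying Griffiths
transversality.
\item For each local lift $\Phi$ of Frobenius with $\Phi^*D=pD$, a horizontal
$\Phi$-linear map $\varphi_\Phi$. It is divisible by $p^j$ on $F^j$, and the
$p^{-j}\varphi_\Phi(F^j)$ together generate $\cM$.
\end{itemize}
Two lifts are related by Taylor's formula. If $d\log t$ generates the
logarithmic differentials, $\nabla=\partial\,d\log t$, and
$p\delta=\log(\Phi't/\Phi t)$, then
\begin{equation}\label{eq:taylor}
\varphi_{\Phi'}=\sum_{i\ge0}\frac{(p\delta)^i}{i!}\,\varphi_\Phi\circ\partial^i .
\end{equation}

\begin{theorem}[{Faltings \cite[Theorems 5.3, 5.6, 6.2]{Fa}}]\label{thm:faltings}
Let $\pi:Y\to C$ be a projective semistable family over $W$, smooth outside
$D$, of relative dimension at most $(p-3)/2$, with locally free logarithmic
Hodge cohomology. Its logarithmic de Rham cohomology sheaves are Fontaine
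modules, associated with the sheaves $R^w\pi_*\Q_p$. Association respects
pullbacks, tensor products and correspondences. If $\cM$ is associated with
$\cF$, then the geometric \'etale cohomology $H^1(C\setminus D,\cF)$ is
crystalline, with filtered Frobenius module $\HH^1(\cM)[1/p]$.
\end{theorem}

Here $\HH^1(\cM)$ denotes logarithmic de Rham cohomology.

In our applications $C$ is a Galois cover of $\PP^1_W$, possibly disconnected,
of degree prime to $p$. It is ramified only over a set $\Sigma$ of disjoint
sections, $D$ is the reduced preimage of $\Sigma$, and $\cM$ is equivariant. We
replace $\cM$ by the invariants in its direct image, and put
$\Omega=\Omega^1_{\PP^1}(\log\Sigma)$. Logarithmic lifts of Frobenius extend
uniquely to $C$, so the maps $\varphi_\Phi$ descend.

At a point of $\Sigma$ with parameter $t$, the new bundle has a basis
$t^{r_i}\mu_i$ with $0\le r_i<1$. Here the $\mu_i$ form a basis upstairs,
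adapted to the filtration and consisting of eigenvectors of inertia. We call
the $r_i$ the \emph{exponents}. In characteristic zero this is Deligne's
canonical extension.

A further abelian group of order prime to $p$ will split $\cM$ into eigenspaces
$\cM_s$. We write its characters $s$ additively. Since $\varphi_\Phi$ is
semilinear, it maps $\cM_s$ to $\cM_{ps}$. Each orbit of multiplication by $p$
corresponds to one $\lambda$-adic summand of \'etale cohomology.

\subsection{The divided Frobenius}
Let $\cE=\bigoplus_j\cE^j=\Gr_F(\cM_s/p)$, with Higgs field
$\theta=\vartheta\,d\log t$. We define a bundle with connection $\cE^\sharp$.
On the domain of a lift $\Phi$ it is the pullback of $\cE$ by absolute
Frobenius, and $\nu^\Phi$ denotes the pullback of a section $\nu$. The
connection and the gluing are
\[
\nabla\nu^\Phi=(\vartheta\nu)^\Phi\,\frac{\Phi^*d\log t}{p},\qquad
\nu^{\Phi'}=\sum_{i=0}^w\frac{\delta^i}{i!}(\vartheta^i\nu)^\Phi .
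\]
Put $G^r(\cE)=\HH^1(\cE^r\to\cE^{r-1}\otimes\Omega)$.

\begin{lemma}\label{lem:frob}
Let $r\le w+1$.
\begin{enumerate}
\item The maps $p^{-j}\varphi_\Phi$ induce a horizontal injection
$\iota:\cE^\sharp\to\cM_{ps}/p$. It is an isomorphism away from the points with
a nonzero exponent. Its inverse has poles of order less than $p$.
\item There is a semilinear map $\kappa:G^r(\cE)\to\HH^1(\cE^\sharp)$,
depending only on $(\cE,\theta)$, such that
$p^{-r}\varphi(\tau)\equiv\iota\kappa(\bar\tau)\pmod p$ for
$\tau\in F^r\HH^1(\cM_s)$. Here $\bar\tau$ is the image of $\tau$ in
$G^r(\cE)$.
\item For a global section $\nu\,d\log t$ of $\cE^{r-1}\otimes\Omega$, the
image under $\kappa$ is represented by the \v Cech cocycle
\[
\xi_\Phi=\nu^\Phi\,\frac{\Phi^*d\log t}{p},\qquad
\zeta=\sum_{i=1}^r\frac{\delta^i}{i!}(\vartheta^{i-1}\nu)^\Phi,\qquad
\nabla\zeta=\xi_{\Phi'}-\xi_\Phi .
\]
\end{enumerate}
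\end{lemma}

\begin{proof}
Apply \eqref{eq:taylor} to $F^j$ and divide by $p^j$. The terms with $i>j$
vanish modulo $p$, since $j\le p-2$. The remaining terms give the gluing of
$\cE^\sharp$. Upstairs, $\iota$ sends $t^{r_i}\mu_i$ to $t^{pr_i}$ times a
member of a basis. This proves (1).

On the \v Cech--de Rham complex, Frobenius is given by the local maps
$\varphi_\Phi$ together with the homotopies
\[
\nu\,d\log t\longmapsto\sum_{i\ge1}\frac{(p\delta)^i}{i!}\varphi_\Phi(\partial^{i-1}\nu).
\]
Restrict to the subcomplex $F^r$, divide by $p^r$ and reduce modulo $p$. Since
$r\le p-2$, the terms with $i>r$ vanish. The resulting map kills $F^{r+1}$, and
it is $\iota$ composed with expressions in $\nu^\Phi$, $\vartheta$ and $\delta$
alone. As $\iota$ is injective, these expressions define a map of complexes.
This gives (2) and (3).
\end{proof}

\begin{proposition}\label{prop:chain}
Let $O$ be an orbit of multiplication by $p$. Assume that the graded de Rham
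complexes of the $\cM_s$, $s\in O$, have torsion-free hypercohomology. Suppose
that the summand of $H^1(\PP^1\setminus\Sigma,\cF)(r)$ belonging to $O$ has a
Tate vector. Then there are classes $\tau_s\in F^r\HH^1(\cM_s/p)$ with
\[
\bar\tau_s\ne0,\qquad \tau_{ps}=\iota\kappa(\bar\tau_s)\qquad(s\in O).
\]
\end{proposition}

\begin{proof}
The Hodge spectral sequence degenerates in characteristic zero \cite{Zu}. By
torsion-freeness it degenerates over $W$ and modulo $p$, and $F^r\HH^1(\cM_s)$
is a direct summand of a free module.

The Tate vectors span a crystalline subrepresentation on which inertia acts
through a finite quotient. Inertia therefore acts trivially on it. By
Theorem~\ref{thm:faltings}, there is a nonzero
$\tau=(\tau_s)_{s\in O}$ in $F^r$ with $\varphi\tau=p^r\tau$. Scale $\tau$ by a
power of $p$ so that it is integral and nonzero modulo $p$. Lemma~\ref{lem:frob}
gives the stated relation. If one $\bar\tau_s$ vanished, the relation would
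make every component vanish modulo $p$.
\end{proof}

\subsection{Outline of the proofs}
In both applications the Higgs bundle is the same for a whole range of
parameters, so $\cE^\sharp$ and $\kappa$ are also the same. The parameters
enter only through the Hodge filtration pulled back by $\iota$, and this
depends on their first digits in base $p$. A Tate vector forces a class in the
image of $\kappa$ to lie in that filtration. Contiguity shows that this cannot
happen for all digits. It then remains to find a Galois conjugate of the
parameters having the forbidden digits.

\section{Constructing the modules $\cM_{a,b}$}\label{sec:modules}

Fix $p\ge5$ with $p\nmid N$, and let $\Sigma=\{0,1,\infty\}$. At $x=0$ and at
$x=1$, two branch points of \eqref{eq:curve} with opposite monodromy collide.
The family is semistable there. Each of these fibers consists of two rational
curves meeting in $N$ points, which $\mu_N$ permutes freely. At $\infty$ the
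family becomes semistable after the base change $x=u^N$. All of this holds over
$W$, as the covers are tame.

For $a\in\frac1N\Z$ with $0<a<1$, let $\cV_a$ be the rank-$2$ eigenspace of
$H^1(\cC_x)$ containing the holomorphic form
\[
\omega_a=z^{-a}(1-z)^{-a}(z-x)^{a-1}dz .
\]
We use the same letter for its de Rham and \'etale realizations. One period of
$\omega_a$ is a constant times ${}_2F_1(a,1-a;1;x)$. Thus $\omega_a$ satisfies
\begin{equation}\label{eq:ode}
(x(1-x)y')'=a(1-a)y .
\end{equation}
Put
\[
g=\frac{x}{x-1},\qquad h=g(1/x)=\frac1{1-x}.
\]

\begin{lemma}\label{lem:higgs}
For every $a$, the Higgs bundle $\Gr_F\cV_a$ over $W$ is isomorphic to
\[
\cE_1=\mathcal O\,u_1\oplus\mathcal O(-\infty)\,u_0,\qquad
\theta u_1=u_0\,d\log g,
\]
where $u_1$ is a constant multiple of $\omega_a$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:ode} has exponents $0,0$ at $x=0,1$, and $a,1-a$ at
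$\infty$. So in characteristic zero the canonical extension has the basis
$\omega_a$, $x(1-x)\omega_a'$ on $\mathbb A^1$, and the basis $\omega_a$,
$x\omega_a'$ at $\infty$. This proves the lemma after inverting $p$.

Over $W$, the Kodaira--Spencer map is then a map between line bundles of equal
degree on $\PP^1_W$. It suffices to show that its residue at $x=1$ is
invertible. This residue is the monodromy pairing of the dual graph
\cite[III.9]{FC}. The graph has two vertices and $N$ edges, so the pairing has
discriminant $N$, a unit.
\end{proof}

Let $\cM_{a,b}=\cV_a(x)\otimes\cV_b(1/x)$. Its Higgs bundle is
$\cE=\cE_1\otimes\cE_2$, where
\[
\cE_2=\mathcal O\,v_1\oplus\mathcal O(-[0])\,v_0,\qquad\theta v_1=v_0\,d\log h .
\]
Since $\Omega\cong\mathcal O(1)$, the graded complexes for $r=3,2,1,0$ are
\[
[0\to\mathcal O(1)],\qquad[\mathcal O\to\mathcal O^2],\qquad
[\mathcal O(-1)^2\to\mathcal O(-1)],\qquad[\mathcal O(-2)\to0].
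\]
The map in the second is the diagonal. So the hypercohomology is free and lies
in degree $1$, and
\begin{equation}\label{eq:G}
G^1(\cE)=0,\qquad G^2(\cE)\text{ is spanned by }e=u_1v_0\,d\log h .
\end{equation}

From now on $\cE_1,\cE_2,\cE$ are taken modulo $p$. For a function $f$ with
divisor in $\Sigma$, put $\delta_\Phi(f)=p^{-1}\log(\Phi f/f^p)$. The sections
\[
1:=u_0^\Phi,\qquad \log g:=u_1^\Phi-\delta_\Phi(g)\,u_0^\Phi
\]
do not depend on $\Phi$. They form a basis of $\cE_1^\sharp$ on $\mathbb A^1$,
and $\nabla\log g=1\cdot d\log g$. Sections of $\cE_1^\sharp$ are thus formal
expressions $A\log g+B$, differentiated in the usual way. In the same way
$\cE_2^\sharp$ has the basis $1,\log h$ away from $0$.

Let $\Phi_0$ be the lift $x\mapsto x^p$. At $\infty$ we have
$\delta_{\Phi_0}(g)=-\sum_{p\nmid j}x^{-j}/j$. Call $A\log g+B$ \emph{decaying}
if
\[
A\sum_{p\nmid j}\frac{x^{-j}}{j}+B=O(1/x).
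\]
Suppose that $A,B$ are Laurent polynomials over $\Z_{(p)}$ with $\deg A<p$. If
the complex function $A\log g+B$ vanishes at $\infty$, then its reduction is
decaying.

Let $P_m$ be the Legendre polynomial on $[0,1]$ with $P_m(1)=1$, and let
\[
Q_m(x)=\int_0^1\frac{P_m(t)}{x-t}\,dt
=P_m(x)\log g-\int_0^1\frac{P_m(x)-P_m(t)}{x-t}\,dt .
\]
Both satisfy
\begin{equation}\label{eq:legendre}
(x(1-x)y')'+m(m+1)y=0 .
\end{equation}
For $m<p$, the function $Q_m$ reduces to a decaying section of $\cE_1^\sharp$.
We write $\|\cdot\|$ for the distance to the nearest integer.

\begin{lemma}\label{lem:hodge}
Let $m=\lfloor p\|a\|\rfloor$. Under $\iota:\cE_1^\sharp\to\cV_{pa}/p$, the
generator of $F^1$ corresponds to a nonzero constant multiple of $Q_m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:frob}(1), the generator is $A\log g+B$ with $A,B\in\Fp[x]$.
It has a pole of order less than $p$ in the basis
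$u_1^{\Phi_0},\,x^{-p}u_0^{\Phi_0}$ at $\infty$. This says that $\deg A<p$ and
that the section is decaying. In particular $A$ determines $B$.

The fractional part of $pa$ is congruent to $-\lfloor pa\rfloor$ modulo $p$,
and $\lfloor pa\rfloor$ is $m$ or $p-1-m$. So \eqref{eq:ode} for $\cV_{pa}$
reduces to \eqref{eq:legendre}, and $A$ satisfies that equation. Its
coefficients obey $(j+1)^2A_{j+1}=(j-m)(j+m+1)A_j$. Hence $A$ is a multiple of
$P_m$.
\end{proof}

\section{The obstruction to splitting}\label{sec:obstruction}

Give $\cE_1^\sharp$ and $\cE_2^\sharp$ the horizontal alternating forms with
$\langle\log g,1\rangle=\langle\log h,1\rangle=1$. Give
$\cE^\sharp=\cE_1^\sharp\otimes\cE_2^\sharp$ their product.

We use the lift $\Phi_0$ on $\PP^1\setminus\{1\}$, and the lift
$\Phi_1:h\mapsto h^p$ on $\PP^1\setminus\{0\}$. With
$\ell(x)=\sum_{j=1}^{p-1}x^j/j$, we have modulo $p$
\begin{equation}\label{eq:deltas}
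\delta:=\delta_{\Phi_0}(h)=-\frac{\ell(x)}{1-x^p},\qquad
\delta_{\Phi_1}(g)=\frac{\ell(x)}{x^p}.
\end{equation}
Since $d\log g=x^{-1}d\log h$, Lemma~\ref{lem:frob}(3) represents $\kappa(e)$ by
\begin{equation}\label{eq:cocycle}
\begin{gathered}
\xi_0=u_1^{\Phi_0}\otimes1\cdot\frac{x^{p-1}dx}{1-x^p},\qquad
\xi_1=u_1^{\Phi_1}\otimes1\cdot d\log h,\\
\zeta=\delta\,\log g\otimes1+\frac{\delta\,\ell(x)+\delta^2/2}{x^p}\,1\otimes1,
\end{gathered}
\end{equation}
with $\nabla\zeta=\xi_0-\xi_1$. For a rational section $\xi$ of
$\cE^\sharp\otimes\Omega$, put
$\Lambda(\xi)=-\Res_{x=1}\langle\zeta,\xi\rangle$. Define
\[
\gamma(m,n)=\Lambda\Bigl(Q_m(x)\,Q_n(1/x)\,\frac{dx}{x}\Bigr),
\qquad 0\le m,n\le\frac{p-1}2 .
\]

\begin{proposition}\label{prop:obstruction}
Suppose that the summand of
$H^1\bigl(\PP^1\setminus\Sigma,\,H^1(\cC_x)\otimes H^1(\cC_{1/x})\bigr)(2)$
belonging to the orbit of $(a,b)$ has a Tate vector. Then
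$\gamma(\lfloor p\|a\|\rfloor,\lfloor p\|b\|\rfloor)=0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:chain} and \eqref{eq:G}, the class $\iota\kappa(e)$
lies in $F^2\HH^1(\cM_{pa,pb}/p)$. Transport the pairings by $\iota$, and let
$\omega$ generate $F^2\cM_{pa,pb}/p$.

The pairing on $\cV_{pa}/p$ is perfect on $\mathbb A^1$, so it is a constant
multiple of the determinant in the basis of Lemma~\ref{lem:higgs}. Pairing with
the generator of $F^1\cV_{pa}/p$ therefore takes values in
$\mathcal O(-\infty)$. For the second factor it takes values in
$\mathcal O(-[0])$. Hence
\[
\mu\longmapsto\langle\mu,\omega\rangle\,\frac{dx}{x}
\]
maps $\cM_{pa,pb}/p$ to $\Omega^1_{\PP^1}$, and it kills $F^1$. The induced
functional $\HH^1(\cM_{pa,pb}/p)\to H^1(\Omega^1_{\PP^1})=\Fp$ thus vanishes on
$\iota\kappa(e)$. By Lemma~\ref{lem:hodge}, its value there is a nonzero
multiple of the stated number.
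\end{proof}

\begin{lemma}\label{lem:stokes}
Let $\beta=\beta_0+\beta_1\log h$, where $\beta_0,\beta_1$ are rational
sections of $\cE_1^\sharp$. Suppose that $\beta_1=A\log g+B$ is decaying, with
$A,B\in x^{-1}\Fp[x]$. Then $\Lambda(\nabla\beta)=-B(1)$.
\end{lemma}

\begin{proof}
Integration by parts gives
$\Lambda(\nabla\beta)=\Res_{x=1}\langle\xi_0-\xi_1,\beta\rangle$. The form
\[
\langle\xi_0,\beta\rangle=-\bigl(B-\delta_{\Phi_0}(g)A\bigr)\frac{x^{p-1}dx}{1-x^p}
\]
is regular outside $x=1$, so its residue at $1$ is zero. Also
$\langle\xi_1,\beta\rangle=-(B-\delta_{\Phi_1}(g)A)\,d\log h$. Since
$\ell(1)=0$, this form has residue $B(1)$.
\end{proof}

\begin{proposition}\label{prop:rows}
We have $\gamma(0,0)=0$, and
\begin{align}
\gamma(m,0)+\gamma(m-1,0)&=2/m^2\qquad(m\ge1),\label{eq:row0}\\
\gamma(m,1)+(2m^2+2m+1)\,\gamma(m,0)&=2.\label{eq:row1}
\end{align}
\end{proposition}

\begin{proof}
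We have $Q_0(1/x)=\log h$ and $Q_1(1/x)=(2/x-1)\log h-2$.

By \eqref{eq:deltas} and \eqref{eq:cocycle}, the function
$\langle\zeta,\log g\log h\rangle$ is $\ell(x)^2$ times a rational function of
$x^p$. The coefficient of $x^p$ in $\ell(x)^2$ is $-\sum_{j=1}^{p-1}j^{-2}=0$.
So $\ell(x)^2dx/x$ is exact, and $\gamma(0,0)=0$.

Put $S_\pm=Q_m\pm Q_{m-1}$. The contiguity relations of the Legendre functions
are
\[
xS_-'=mS_+,\qquad(1-x)S_+'=-mS_- .
\]
They give
\[
S_+\log h\,\frac{dx}{x}=\nabla\Bigl(\frac{S_+}{m^2}+\frac{S_-}{m}\log h\Bigr).
\]
Evaluating the second relation at $x=1$ shows that the non-logarithmic part of
$S_-$ takes the value $-2/m$ there. Lemma~\ref{lem:stokes} now gives
\eqref{eq:row0}.

Next, \eqref{eq:legendre} gives
\[
Q_m\cdot\bigl(Q_1(1/x)+(2m^2+2m+1)\log h\bigr)\frac{dx}{x}
=\nabla\Bigl(2Q_m-2(1-x)\Bigl(\frac{Q_m}{x}+Q_m'\Bigr)\log h\Bigr).
\]
On the right, the coefficient of $\log h$ is decaying. Its non-logarithmic part
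at $x=1$ is $-2P_m(1)=-2$. This proves \eqref{eq:row1}.
\end{proof}

\begin{lemma}\label{lem:neighbors}
If $\gamma(m,0)=0$ and $|m'-m|\le1$, then $\gamma(m',1)\ne0$.
\end{lemma}

\begin{proof}
Whenever the indices lie in $[0,(p-1)/2]$, Proposition~\ref{prop:rows} gives
\[
\gamma(m,1)=2,\qquad\gamma(m+1,1)=-\frac{2(m+2)^2}{(m+1)^2},\qquad
\gamma(m-1,1)=-\frac{2(m-1)^2}{m^2}.
\]
Here $m+2<p$, and $m\ne1$ because $\gamma(1,0)=2$.
\end{proof}

\begin{remark}
For $n=0,1$, the number $\gamma(m,n)$ is the reduction of the rational part of
Beukers' integral \cite{Be}
\[
\int_0^1\!\!\int_0^1\frac{P_m(x)P_n(y)}{1-xy}\,dx\,dy\in\Z\,\zeta(2)+\Q .
\]
The rational parts at $(2,2)$ and $(3,3)$ are $-120$ and $-21392/9$. They
vanish modulo $5$ and $7$ respectively, as the split case $a=b=\frac12$
suggests. We do not use this.
\end{remark}

\section{Semisimplicity}\label{sec:proofs}

\subsection{Choosing a conjugate datum}
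Put $U=\PP^1\setminus\{0,1,\infty\}$. For a prime $\lambda$ of $\Q(\zeta_N)$,
let $H_\lambda(a,b)$ be the $\lambda$-adic cohomology
$H^1(U,\cV_a(x)\otimes\cV_b(1/x))$.

\begin{proposition}\label{prop:key}
Unless $a\equiv b\equiv\frac12$, there is a $\lambda$ for which
$H_\lambda(a,b)(2)$ has no Tate vector.
\end{proposition}

\begin{proof}
Suppose that there is a Tate vector for every $\lambda$.
Proposition~\ref{prop:obstruction} gives
\begin{equation}\label{eq:allzero}
\gamma\bigl(\lfloor p\|ca\|\rfloor,\lfloor p\|cb\|\rfloor\bigr)=0
\end{equation}
for all primes $p\ge5$ with $p\nmid N$, and all $c\in(\Z/N\Z)^\times$. The
substitution $x\mapsto1/x$ allows us to exchange $a$ and $b$. Let $q$ be the
least prime $\ge5$ not dividing $N$.

\smallskip\noindent\emph{Case $q\ge19$.}
Let $R$ be the product of the five primes preceding $q$. Then $R\mid N$. We
also have $R>64q^2$. This follows from $R\ge85085$ for $q\le31$, from
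$R\ge6678671$ for $37\le q\le317$, and from Bertrand's bound $R>q^5/2^{15}$ for
larger $q$.

The point $(N/R)(a,b)$ has order $R$ in $(\R/\Z)^2$. By Minkowski's theorem,
there is a multiple $k$ of $N/R$ such that $k(a,b)$ is represented by a nonzero
vector $v\in\R^2$ of sup norm at most $R^{-1/2}$. After exchanging $a$ and $b$
if necessary, the second coordinate of $v$ is nonzero.

The integer $c=1+jk$ is prime to $N$ unless a prime factor of $R$ divides it.
Among eight consecutive values of $j$, this excludes at most $2+2+1+1+1=7$. So
the conjugates $(a,b)+jv$ advance along a line in steps of size at most
$8R^{-1/2}<1/q$. Two consecutive ones therefore have second coordinates in
$(0,1/q)$ and $(1/q,2/q)$ modulo $1$. Their first coordinates differ by less
than $1/q$. With $p=q$, \eqref{eq:allzero} gives $\gamma(m,0)=\gamma(m',1)=0$
and $|m-m'|\le1$. This contradicts Lemma~\ref{lem:neighbors}.

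\smallskip\noindent\emph{Case $q\le17$.}
Call an integer $n\ge2$ with $p\nmid n$ \emph{$p$-thin} if the interval
$(n/p,2n/p)$ contains no integer prime to $n$. By Table~\ref{tab:gamma},
$\gamma(m,1)$ never vanishes for $5\le p\le17$. So by \eqref{eq:allzero}, the
denominators of $a$ and $b$ are $p$-thin for each such $p$ not dividing $N$. We
now use Table~\ref{tab:thin}.

If $q=17$, one denominator is divisible by $13$. If $q=13$, one is divisible by
$11$. Both are impossible. So $q\le11$, and the lists show that $N$ is prime to
$11$, $13$ and $17$. Both denominators are thus $11$-thin.

Since $14$ is not $17$-thin, we get $7\nmid N$. The denominators are then also
$7$-thin, so they lie in $\{2,3,12\}$. Hence $5\nmid N$, and they lie in
$\{2,12\}$. Finally $12$ is not $13$-thin. Both denominators equal $2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
(1) Let $j:U\to\Gm$ be the inclusion, and write $\cV_b'=\cV_b(1/x)$.
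Hypergeometric sheaves are convolutions \cite[Chapter 8]{Ka90}. So, up to a
twist by a character, which does not affect semisimplicity,
\[
\eta_{a,b,\lambda}=H^1_c(\Gm,j_*\cV_a\otimes j_*\cV_b').
\]
This is a quotient of $H^1_c(U,\cV_a\otimes\cV_b')$. With $I$ the inertia group
at $x=1$, it contains the line
\[
(\cV_a\otimes\cV_b')^I\big/\bigl(\cV_a^I\otimes(\cV_b')^I\bigr).
\]
The fiber $\cC_1$ has rational components, so this line is
$\Q(\zeta_N)_\lambda(-1)$ on an open subgroup.

If $\eta_{a,b,\lambda}$ is semisimple, the line is also a quotient. Poincar\'e
duality then gives a Tate vector in $H_\lambda(-a,-b)(2)$. By
Proposition~\ref{prop:key}, this can happen for all $\lambda$ only if
$a\equiv b\equiv\frac12$.

Conversely, let $a=b=\frac12$. Then $\cV=\cV_{1/2}$ comes from the Legendre
family. Up to a constant twist, $\cV'=\cV\otimes L$, where $L$ is the quadratic
Kummer sheaf. Thus $\eta_{a,b,\lambda}$ is a twist of
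\[
H^1_c(\Gm,\operatorname{Sym}^2(j_*\cV)\otimes L)\ \oplus\ H^1_c(U,L)(-1).
\]
The second summand is a line. The first is the irreducible representation of
the weight-$4$ newform of level $8$, up to twist \cite{AO}.

\smallskip
(2) A subscript $a,b$ denotes the image of the idempotent used to define
$Z_{a,b}$. Let $X_U$ be the part of $X$ above $U$, and $X_1$ the fiber at $1$.
Since $a$ and $b$ are nontrivial characters, only
$H^1(\cC_x)\otimes H^1(\cC_{1/x})$ contributes to the cohomology of $X_U$.
Hence
\[
H^2(X_U)_{a,b}=0,\qquad
H^3(X_U,\Q_p)_{a,b}=\bigoplus_{\lambda\mid p}H_\lambda(a,b).
\]

It follows that $H^2(X)_{a,b}$ is spanned by components of fibers. Apart from
the quadrics, $X_1$ has four components. They are stable under $\mu_N^2$ and do
not contribute. A difference of rulings has degree zero on each quadric, and it
misses the other fibers. So $Z_{a,b}$ is homologically trivial.

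We claim that its class in $H_2(X_1)$ is nonzero. By the weight spectral
sequence, the relations in $H_2(X_1)$ among classes on the components come from
the double curves. Fix a conjugate of the character $(a,b)$. The quadrics
contribute two classes. Each of the other four components contributes one class
of exceptional curves. The double curves on the quadrics give four relations,
which express these four classes in terms of the rulings. Every other double
curve is stable under a factor $\mu_N$ and does not contribute. So the two
rulings remain independent, which proves the claim.

Suppose that a nonzero multiple of $Z_{a,b}$ is algebraically trivial. Over a
number field, its $p$-adic Abel--Jacobi class then comes from $H^1(T)(1)$, by a
correspondence from a smooth projective curve $T$. The map
$H^1(T)(-1)\to H^3(X_U)_{a,b}$ is zero. Indeed, its image has Hodge types
$(2,1)$ and $(1,2)$ in equal numbers, while the target has $\Gr_F^1=0$ by
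\eqref{eq:G}.

The image of the Abel--Jacobi class in
$H^1\bigl(\operatorname{im}(H^3(X)\to H^3(X_U))(2)\bigr)$ is the obstruction to
lifting the class of $Z_{a,b}$ in $H^4_{X\setminus X_U}(X)(2)$ to an invariant
class in $H^3(X_U)(2)$ \cite[\S9]{Ja}. So such a lift exists. The class in
$H_2(X_1)$ is rational and nonzero, so all its $\lambda$-components are
nonzero. We obtain a Tate vector in every $H_\lambda(a,b)(2)$, and
Proposition~\ref{prop:key} gives $a\equiv b\equiv\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tower}}
Let $\Sigma=\PP^1\setminus B$. Choose $n_0$ so that $Y$ has a semistable model
over the cover obtained by adjoining $n_0$-th roots of $x-x_0$ for all finite
$x_0\in\Sigma$. Let $\cM$ be the de Rham realization of $\cF$, and let $\cM_s$
be the canonical extension of $\cM\cdot x^s$.

Let $\cN$ be the extension of $\cM$ with exponents in $[0,1)$ at the finite
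points, and in $(0,1]$ at $\infty$. For $0<s<1/n_0$ we have
\begin{equation}\label{eq:chamber}
\cM_s=(\cN,\nabla+s\,dx/x).
\end{equation}
Its Higgs bundle does not depend on $s$. For a finite set $J$ of integers, put
$\cN_J=\bigcap_{d\in J}x^{-d}\cN$.

\begin{lemma}\label{lem:mellin}
After replacing $x$ by $1/x$ if necessary, there is a finite set $J$ of
positive integers such that the map
\begin{equation}\label{eq:inj}
\HH^1(\cN_J)\longrightarrow\bigoplus_{d\in J}\HH^1(x^{-d}\cN)/F^r
\end{equation}
is injective.
\end{lemma}

\begin{proof}
We work over $\C$, with $s$ an indeterminate. Let $P=\Gamma(B,\cM)$, a module
over the differential operators on $\Gm$, and let $s$ act on it by $-x\,d/dx$.
Its Mellin transform $\mathbf M=P\otimes_{\C[s]}\C(s)$ is the first de Rham
cohomology of $\nabla+s\,dx/x$ over $\C(s)$, and is finite dimensional
\cite{LS}. It is computed by $\cN$, and by any twist of $\cN$ at $0$ and
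$\infty$. Let $F^r\subset\mathbf M$ be the subspace defined by $\cN$.

Multiplication by $x$ induces a semilinear automorphism $T$ of $\mathbf M$. Put
$K=\bigcap_{j\ge0}T^{-j}F^r$. Then $TK\subset K$, so $TK=K$. Suppose that
$K\ne0$. The preimage of $K$ in $P$ is a nonzero differential submodule. Since
$\cM$ is irreducible, this submodule contains the middle extension of $\cM$ to
$\Gm$. Specializing $s$, we get
\[
V_s:=H^1(\PP^1,j_*(\cF\cdot x^s))\subset F^r
\]
for all but finitely many rational $s\in(0,1/n_0)$, where $j:B\to\PP^1$.

The dimension of $V_s$ is the sum, over the points of $\Gm\setminus B$, of the
codimensions of the local invariants of $\cF$. By hypothesis it is positive.
Moreover $V_s$ is an eigenspace in a pure Hodge structure of weight $w+1$
\cite{Zu}, and its complex conjugate is $V_{-s}$. Since $2r>w+1$, the spaces
$V_s$ and $V_{-s}$ cannot both lie in $F^r$. So $K=0$ for at least one of the
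coordinates $x$ and $1/x$.

Choose $L$ with $\bigcap_{j=0}^LT^{-j}F^r=0$. This says that \eqref{eq:inj},
formed with $J=\{0,\dots,L\}$ and the connection $\nabla+s\,dx/x$, is injective
over $\C(s)$. The cohomology modules involved are finitely generated over
$\C[s]$. So the map remains injective at $s=-d_0$ for all large integers $d_0$.
Multiply by $x^{-d_0}$, and take $J=\{d_0,\dots,d_0+L\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
If $r>w+1$, then $F^r\HH^1=0$ and there is nothing to prove. So let
$r\le w+1$. Spread the data out over a ring of $S$-integers. Only finitely many
filtered bundles occur among the $\cM_s$. Hence we can choose $p_0$,
independent of $N$, so that for $p\ge p_0$ and $p\nmid N$:
\begin{itemize}
\item the hypotheses of \S\ref{sec:frob} hold for the $\cM_s$ with
$s\in\frac1N\Z/\Z$;
\item the map \eqref{eq:inj} is injective modulo $p$;
\item $n_0(d+1)<p$ for all $d\in J$.
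\end{itemize}
Let $\cE=\Gr_F(\cN/p)$ and $G=G^r(\cE)$. Put $n=\dim G$, which we may assume
independent of $p$.

The Frobenius of $\cM$ gives a horizontal map
$\iota_0:\cE^\sharp\to\cM_0/p$. The exponents of $\cN$ at $\infty$ are at least
$1/n_0$. So the image of $\iota_0$ vanishes there to order at least $p/n_0$,
and lies in $\cN_J/p$. We obtain semilinear maps
\[
\kappa_J=\iota_0\kappa:G\to\HH^1(\cN_J/p),\qquad
\kappa_d:G\to\HH^1(x^{-d}\cN/p)\quad(d\in J),
\]
and each $\kappa_d$ factors through $\kappa_J$.

Suppose that $s,s'\in(0,1/n_0)$ and $ps=s'+d$ with $d\in J$. Then
$s'\equiv-d\pmod p$, so multiplication by $x^{-d}$ identifies $\cM_{s'}/p$ with
$x^{-d}\cN/p$. Also $\Phi(x^s)\equiv x^dx^{s'}\pmod p$. So under
\eqref{eq:chamber}, the map $\iota\kappa$ for $\cM_s$ is exactly $\kappa_d$.

For a subspace $A\subset G$, let $A_d$ be the image in $G$ of
$\kappa_d(A)\cap F^r$. Then $\dim A_d\le\dim A$. If $A\ne0$, the inequality is
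strict for some $d\in J$. Otherwise every $\kappa_d$ would embed $A$ in $F^r$,
while \eqref{eq:inj} would force $\kappa_J(A)=0$. Hence there are
$d_1,\dots,d_n\in J$ with
\[
(\cdots(G_{d_1})_{d_2}\cdots)_{d_n}=0 .
\]

Pick any $d_{n+1}\in J$. The real numbers whose expansion in base $p$ begins
with $0.d_1\dots d_{n+1}$ form an interval of length $p^{-n-1}$. By
inclusion--exclusion, it contains a reduced fraction $s=c/N$ as soon as
$\phi(N)p^{-n-1}>2^{\omega(N)}$. Here $\phi$ is Euler's function and
$\omega(N)$ is the number of prime factors of $N$. The inequality holds for
$p\le N^{1/(n+2)}$ when $N$ is large.

The fractional parts of $s,ps,\dots,p^ns$ all lie in $(0,1/n_0)$. Let $\lambda$
correspond to the orbit of $s$. If there were a Tate vector, the classes of
Proposition~\ref{prop:chain} would satisfy
$0\ne\bar\tau_{p^ns}\in(\cdots(G_{d_1})\cdots)_{d_n}=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cycles}]
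Apply Theorem~\ref{thm:tower} to $B'=B\setminus\{x_1,\dots,x_n\}$. If $Z$ is
torsion, its class with supports lifts, over a number field, to an invariant
class in $H^{2r-1}(Y_N|_{B_N'},\Q_p)(r)$ \cite[\S9]{Ja}. Deligne's splitting of
$R\pi_*\Q_p$ and the given correspondence project this lift to
$H^1(B'_N,\cF)(r)$, compatibly with residues. Its $\lambda$-component is zero
by the theorem. So the class of $Z$ in $\bigoplus_u\cF_u$ has zero
$\lambda$-component. That class is rational, so its primitive part is zero.
\end{proof}

\subsection{Two applications}\label{ss:examples}

\begin{example}
Let $k\ge3$, and let $\cF$ be $\operatorname{Sym}^{k-2}$ of the Legendre local
system. The curves $B_N$ are quotients of the Fermat curves, and they carry the
forms $\mathtt G_2(i/N)$ of \cite{GLRT}. Take $r=k-1$.Theorem~\ref{thm:tower} shows that, for all large $N$, no nonzero primitive
rational residue at the cusps above $x=1$ lifts to a Tate vector for every
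$\lambda$. So the Manin--Drinfeld theorem fails in weight $k$, although it
holds in weight $2$ by Rohrlich \cite{Ro}.

For even $k$, take $r=k/2$ and fix finitely many distinct CM points of $B$.
Choose one Heegner cycle above each. By Corollary~\ref{cor:cycles}, their
primitive parts are linearly independent over $\Q(\zeta_N)$ for all large $N$.
\end{example}

\begin{example}
Let $D\ge4$ be even. Let $\mathcal H$ be the invariant primitive cohomology of
the Dwork family of degree $D$, which has weight $w=D-2$. Up to twist it is the
hypergeometric sheaf of $\{\{j/D\}_{0<j<D},\{1,\dots,1\}\}$ \cite{Ka09}. Its
connected monodromy group is $\mathrm{SO}_{D-1}$ \cite{BH}. So
Theorem~\ref{thm:tower} applies to its pullback $\cF$ under $t=-4x/(1-x)^2$,
with $B=\Gm\setminus\{\pm1\}$.

By rigidity, the direct image of $x^b$ under this map is the sheaf of
$\{\{b,1-b\},\{1,\frac12\}\}$ in the variable $1/t$, up to twist. This is the
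augmenting datum of \cite{GLRT}. By the cancellation theorem
\cite[8.4.7]{Ka90}, the representation at $1$ of the length-$D$ datum
\[
\bigl\{\{j/D\}_{0<j<D,\ j\ne D/2}\cup\{b,1-b\},\ \{1,\dots,1\}\bigr\}
\]
is a twist of a quotient of $H^1_c(B,\cF\cdot x^b)$.

The local monodromy of this datum at $1$ is a symplectic transvection, and the
weight is $w+1$. So the quotient contains the vanishing line, which is a Tate
twist by $-w/2$ on an open subgroup. If the representation is semisimple,
duality gives a Tate vector with $2r=w+2$. Hence, for all but finitely many
$b\in\Q/\Z$, it fails to be semisimple at some $\lambda$.
\end{example}

\section{Future problems}\label{sec:future}

The conjecture of Beilinson and Bloch, combined with Theorem~\ref{thm:main},
predicts that for $(a,b)\ne(\frac12,\frac12)$ the rank-$2$ part of
$\eta_{a,b,\lambda}$, twisted by the finite character of the vanishing line,
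has vanishing central $L$-value. We leave the following questions open.
\begin{itemize}
\item Is $\eta_{a,b,\lambda}$ non-semisimple for every $\lambda$ in these
cases?
\item Which self-dual data of length at least $6$ split? The analogue of
Proposition~\ref{prop:rows} would involve linear forms in several zeta values.
\item Does Theorem~\ref{thm:tower} hold over tori of higher dimension, for all
characters outside finitely many proper subgroups?
\end{itemize}

\appendix
\section{Explicit tables}

Table~\ref{tab:gamma} is computed directly from Proposition~\ref{prop:rows}.
For Table~\ref{tab:thin}, recall that any $2^{\omega(n)}$ consecutive integers
include one prime to $n$ \cite{Kan}. A $p$-thin integer therefore satisfies
$n<2^{\omega(n)}p$, and one inspects these values.

\begin{table}[ht]
\caption{The values $\gamma(m,1)$ modulo $p$}\label{tab:gamma}
\[
\begin{array}{c|ccccccccc}
p\,\backslash\,m&0&1&2&3&4&5&6&7&8\\\hline
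5&2&2&4\\
7&2&6&4&6\\
11&2&3&5&6&5&4\\
13&2&5&2&3&7&4&8\\
17&2&9&13&9&12&1&2&11&3
\end{array}
\]
\end{table}

\begin{table}[ht]
\caption{The $p$-thin integers}\label{tab:thin}
\[
\begin{array}{c|l}
p&n\\\hline
5&2,\ 6,\ 12\\
7&2,\ 3,\ 8,\ 10,\ 12\\
11&2,\ 3,\ 4,\ 5,\ 12,\ 14,\ 16,\ 18,\ 24,\ 30\\
13&\text{none divisible by }11\quad(\text{check }11,22,33,44,66)\\
17&\text{none divisible by }13\quad(\text{check }13,26,39,52,65,78,130)
\end{array}
\]
\end{table}

\end{document}
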